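\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{de}{Definition}
\def\d{\partial}
\def\e{\epsilon}
\def\th{\theta}
\def\l{\lambda}
\def\K{\mathbb K}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\L{\mathcal L}

\begin{document}

\title{Deformations of scalar bihamiltonian structures\\
of hydrodynamic type with critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify, to all orders, the deformations of a scalar Poisson pencil of
hydrodynamic type whose two metrics have as ratio a Morse function $f$. The
existing classification requires $f'\neq0$. We prove that the central
invariant $c$ still determines the deformation, but that it is no longer
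arbitrary. It must be regular, and at each critical point of $f$ it must
either vanish or be, as a Taylor series, a function of $f$. These conditions
are also sufficient. The obstructions behind them appear at arbitrarily high
orders in the deformation parameter.
\end{abstract}

\section{Introduction}

The subject of this paper is the pair of Poisson brackets
\begin{equation}\label{pencil}
P_1^{(0)}=\delta'(x-y),\qquad
P_2^{(0)}=f(u)\,\delta'(x-y)+\tfrac12f'(u)u_x\,\delta(x-y).
\end{equation}
Up to a sign, any scalar bihamiltonian structure of hydrodynamic type with a
nondegenerate first metric has this form in a flat coordinate of that metric.
We want to describe its dispersive deformations modulo Miura transformations.

For $f=u$, Lorenzoni \cite{L} solved the problem through the fourth order and
found one arbitrary function $s(u)$. Arsie and Lorenzoni \cite{AL} reached the
eighth order. Liu and Zhang \cite{LZ1} and Dubrovin, Liu and Zhang \cite{DLZ}
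showed that a deformation of a semisimple pencil is determined by its central
invariants. In the scalar case there is one of them, $c$, and for $f=u$ it
equals $-\frac23s$. Existence to all orders for arbitrary $c$ was proved by Liu
and Zhang \cite{LZ2} for $f=u$, and by Carlet, Posthuma and Shadrin
\cite{CPS1,CPS2} in general; see also \cite{CKS}.

These results, and recent work on scalar pencils such as \cite{BXY}, take $f$
as a coordinate. They therefore apply only where $f'\ne0$. A generic function,
however, has nondegenerate critical points, and a function on a circle always
has critical points. The non-semisimple pencils of \cite{DLS} are degenerate
in a different way, and have at least two components.

Here we give the complete classification for every Morse function $f$. Near a
critical point $a$ the answer has two branches: either $c(a)=0$, or $c$ takes
the same values, to infinite order, on the two sheets of $f$ that meet at $a$.
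For example, if $f=u^2$ then $c=1$ and $c=u$ are both realized. The invariant
$c=1+u$ is realized through the eighth order, but not to all orders. Thus the
absence of obstructions, which holds for $f'\neq0$, fails for generic scalar
pencils.

The proof uses several earlier ideas. The passage to polynomials in the
parameter $\l$ of the pencil is due to Barakat \cite{B} and to Liu and Zhang
\cite{LZ2}. Lemma \ref{van} is a version, with general coefficients, of the
vanishing theorem of \cite{CPS1,CPS2}, and its filtration and homotopy come
from those papers. Our local model is the classical $q$-Virasoro pencil of
\cite{FR,Fr}. Finally, we detect Poisson classes of a log-canonical bracket on
loops with two zeros. This is suggested by the role of codimension two strata
in the finite dimensional work of Matviichuk, Pym and Schedler \cite{MPS}.

Section \ref{s2} sets up the cohomological tools, and Section \ref{s3} states
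the results. Section \ref{s4} treats the model $f=u^2$ and contains the main
computation. The classification is proved in Section \ref{s5}.

\section{Poisson geometry of the loop space}\label{s2}

\subsection{Local multivectors}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $\O$ be a ring of functions of
$u$. We use the formalism of \cite{G,LZ2}. Put
\[
\A=\O[u_1,u_2,\dots]\otimes\Lambda[\th_0,\th_1,\dots],\qquad
\d=\sum_{s\ge0}\Big(u_{s+1}\frac{\d}{\d u_s}+\th_{s+1}\frac{\d}{\d\th_s}\Big),
\]
where $u_0=u$ and $\th_0=\th$. The component $\A^p_d$ has $p$ factors $\th_s$
and contains $d$ derivatives. The map $\d$ is injective on $\A^p_d$ unless
$p=d=0$. Local $p$-vectors of degree $d$ form the component $\F^p_d$ of
$\F=\A/\d\A$, and $\int$ denotes the projection. A skew-adjoint operator
$\mathcal P$ corresponds to the bivector $P=\frac12\int\th\,\mathcal P\th$, so
that $\delta P/\delta\th=\mathcal P\th$.

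For $P\in\F^p$ the Schouten bracket is
\[
[P,Q]=\int\Big(\frac{\delta P}{\delta\th}\frac{\delta Q}{\delta u}
+(-1)^p\frac{\delta P}{\delta u}\frac{\delta Q}{\delta\th}\Big)=\int D_PQ .
\]
Here $D_P$ is the derivation of $\A$ that commutes with $\d$ and satisfies
$D_Pu=\delta P/\delta\th$ and $D_P\th=(-1)^p\delta P/\delta u$. One has
$D_{[P,Q]}=\pm[D_P,D_Q]$, with the graded commutator on the right.

A function $g$ defines a Poisson bivector $P_g=\frac12\int g\th\th_1$. We
write $D_g=D_{P_g}$ and $d_g=[P_g,\cdot\,]$, so that
\[
D_gu=g\th_1+\tfrac12g'u_1\th,\qquad D_g\th=\tfrac12g'\th\th_1 .
\]
These differentials raise $p$ and $d$ by one, so they preserve $d-p$.

\subsection{A vanishing lemma}

Suppose that $g$ belongs to a commutative $\K$-algebra with a derivation
$\d/\d u$, and that $N$ is a module over it with a compatible derivation.
Replacing $\O$ by $N$ gives complexes $(\A_N,D_g)$ and $(\F_N,d_g)$.

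\begin{lem}\label{van}
(a) If $g$ acts bijectively on $N$, then $H^p_d(\F_N,d_g)=0$ for $d\ge2$.

(b) If $g$ acts injectively on $N$ and $g'$ acts bijectively on $N/gN$, then
$H^p_d(\F_N,d_g)=0$ for $d\ge p+2$.
\end{lem}

\begin{proof}
First we reduce to $\A_N$. Let $\int a\in\F^p_d$ be a cocycle, so that
$D_ga=\d b$. Then $D_gb=0$. If $H^{p+1}_d(\A_N)=0$, we have $b=D_g\tilde b$,
and $a-\d\tilde b$ is closed. Hence $H^p_d(\F_N)$ vanishes whenever
$H^p_d(\A_N)$ and $H^{p+1}_d(\A_N)$ do.

(a) Filter $\A_N$ by the number $r$ of factors $u_s$ with $s\ge1$. The only
part of $D_g$ that lowers $r$ is $g\sum_{s\ge1}\th_{s+1}\d/\d u_s$. This is a
Koszul differential, with cohomology $N\otimes\Lambda[\th_0,\th_1]$. So
$H^p_d(\A_N)=0$ if $d\ge2$, and also if $d>p$.

(b) We show that $\A_N$ is acyclic for $d>p$. Let $\hat N$ be the $g$-adic
completion of $N$. The chain map $L=[D_g,\d/\d\th_1]$ is a null-homotopic
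derivation, and
\[
Lu=g,\qquad Lu_s=(1+\tfrac s2)g'u_s+\cdots\ \ (s\ge1),\qquad
L\th_s=\tfrac{s-1}2g'\th_s+\cdots,
\]
where the omitted terms have larger $r$. Up to such terms, $L$ acts on the
coefficient of a monomial by
\[
a\mapsto ga'+\mu g'a,\qquad \mu=r+\tfrac12(d-p)>0 .
\]
On $g^j\hat N/g^{j+1}\hat N$ this is multiplication by $(j+\mu)g'$, which is
bijective. So $L$ is bijective, and $\A_{\hat N}$ is acyclic for $d>p$. By the
proof of (a), the same is true for the modules $\hat N[1/g]$ and $N[1/g]$. It
is then true for $\hat N[1/g]/\hat N\cong N[1/g]/N$, and finally for $N$.
\end{proof}

For $g=1$, part (a) is the Darboux theorem of \cite{G,DMS,DZ}.

\subsection{Bihamiltonian cohomology}

Let $d_1$ and $d_2$ be the differentials of the brackets (\ref{pencil}), and
let $d_\l=d_2-\l d_1=d_{f-\l}$. Put $\C=\ker d_1\subset\F$ and
$BH^p_d=H^p_d(\C,d_2)$. Then, as in \cite{B,LZ2},
\begin{equation}\label{BH}
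BH^p_d\cong H^p_d(\F[\l],d_\l)\qquad\text{for }d\ge p+2 .
\end{equation}
Indeed, suppose that $Y=\sum_{j\le n}\l^jY_j$, with $n\ge1$, and that $d_\l Y$
does not depend on $\l$. Then $d_1Y_n=0$, so $Y_n=d_1V$ by Lemma \ref{van}(a).
The cochain $Y+d_\l(\l^{n-1}V)$ has smaller degree in $\l$. Applying this to
cocycles and to their primitives gives (\ref{BH}).

\section{Deformations of scalar pencils}\label{s3}

In this section $\O$ is the ring of smooth functions on an open interval or a
circle, or the ring of holomorphic functions on a domain of $\mathbb C$. We
assume that $f\in\O$ is a Morse function: $f''(a)\ne0$ whenever $f'(a)=0$.

\begin{de}
A deformation of (\ref{pencil}) is a pair
$P_i=P_i^{(0)}+\sum_{k\ge1}\e^kP_i^{(k)}$, $i=1,2$, with
$P_i^{(k)}\in\F^2_{k+1}$, such that $[P_2-\l P_1,P_2-\l P_1]=0$ for all $\l$.
It is a deformation of order $n$ if this holds modulo $\e^{n+1}$. Two
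deformations are equivalent if they are related by a Miura transformation
$\exp(\mathrm{ad}\,X)$, where $X=\sum_{k\ge1}\e^kX_k$ and $X_k\in\F^1_k$.
\end{de}

All coefficients are required to lie in $\O$. In particular, neither the
brackets nor the transformations may be singular at the critical points of
$f$.

Let $S_i$ be the coefficient of $\e^2\delta'''(x-y)$ in $P_i$. The {\bf
central invariant} of \cite{LZ1,DLZ}, written in the flat coordinate, is
\begin{equation}\label{ci}
c=\frac{S_2-fS_1}{3f'^2}.
\end{equation}
A priori it is defined only where $f'\ne0$.

We recall why it is invariant. On a constant loop, a bracket with leading term
$P_g$ becomes an operator $g\d+\e^2S\d^3+\cdots$. A Miura transformation
multiplies this operator by an even series $1+O(\e^2\d^2)$. Hence
\begin{equation}\label{inv}
\text{the class of $S$ modulo $g$ is a Miura invariant.}
\end{equation}
This also holds if the bracket and the transformation depend on $\l$. Its
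infinitesimal form says that, for $X\in\F^1_2$, the coefficient of $\d^3$ in
$d_gX$ is divisible by $g$. For $g=f-\l$ the class in (\ref{inv}) is $3f'^2c$.

\subsection{The classification: results}

\begin{te}\label{main}
Let $f$ be a Morse function.
\begin{enumerate}
\item[(i)] Two deformations of (\ref{pencil}) are equivalent if and only if
they have the same central invariant.
\item[(ii)] A function $c$ is the central invariant of a deformation if and
only if it extends to an element of $\O$ and, at every critical point $a$ of
$f$, at least one of the following conditions holds:
\begin{enumerate}
\item[(A)] $c(a)=0$;
\item[(B)] the Taylor series of $c$ at $a$ is a power series in $f-f(a)$.
\end{enumerate}
\end{enumerate}
\end{te}

When $f$ has no critical points, this is the known classification of
\cite{LZ1,DLZ,CPS2}. The next statement describes what is visible at a finite
order.

\begin{te}\label{finite}
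Let $f$ be a Morse function.
\begin{enumerate}
\item[(i)] The central invariant of a deformation of order $6$ belongs to $\O$.
\item[(ii)] Let $c\in\O$ and $m\ge1$. Suppose that, at every critical point $a$
with $c(a)\ne0$, the function $c$ agrees with a power series in $f-f(a)$
modulo $(u-a)^m$. Then $c$ is the central invariant of a deformation of order
$2m+6$.
\end{enumerate}
\end{te}

The hypothesis of (ii) is automatic for $m=1$. So every $c\in\O$ is realized
through order $8$. The two theorems also give the following.

\begin{co}
Let $f=u^2$ and let $m\geq1$ be odd. The central invariants $1$ and $u^m$ are
realized to all orders. Their sum is realized through order $2m+6$, but not to
all orders.
\end{co}

\section{The quadratic pencil}\label{s4}

In this section $f=u^2$ and the coefficients are polynomials in $u$. We assign
the {\bf weight} $1$ to every $u_s$, $-1$ to every $\th_s$, and $2$ to $\l$.
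Weights add under the Schouten bracket, and $P_2^{(0)}-\l P_1^{(0)}$ has weight
$0$. A $p$-vector of weight $w$ that does not contain $\l$ has degree $w+p$ in
$u_0,u_1,\dots$. In particular, bivectors have weight at least $-2$.

\subsection{The $q$-Virasoro pencil}

For a constant $h$, consider the series
\[
\varphi=\frac{\tanh(h\e\d)}{h\e}=\d-\tfrac13h^2\e^2\d^3+\cdots,\qquad
\chi=\frac{\sinh(2h\e\d)}{2h\e}=\d+\tfrac23h^2\e^2\d^3+\cdots .
\]
They depend only on $h^2$, and both equal $\d$ for $h=0$. Put
\[
\xi=u\th,\qquad \xi_s=\d^s\xi,\qquad \eta=\varphi\xi,\qquad
P_\varphi=\tfrac12\int\xi\eta,\qquad P_\chi=\tfrac12\int\th\,\chi\th .
\]
The derivation $D=D_{P_\varphi}$ is given by
\begin{equation}\label{D}
Du=u\eta,\qquad D\th=-\eta\th,\qquad\text{and hence}\qquad D\xi=0 .
\end{equation}
So $P_\varphi$ is Poisson, and so is the constant bivector $P_\chi$.

These are the two brackets of \cite{FR,Fr}, and they are compatible. To check
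this, let $T=e^{h\e\d}$. We have
$[P_\chi,P_\varphi]=-\int\varphi\big((\chi\th)\th\big)\,u\th$, and
$(\chi\th)\th$ is proportional to $(T+T^{-1})(T\th\cdot T^{-1}\th)$. Therefore
$\varphi\big((\chi\th)\th\big)$ is proportional to
$T^2\th\cdot\th-\th\cdot T^{-2}\th$, whose product with $\th$ is zero.

Thus $P_\varphi-\l P_\chi$ is a deformation of weight $0$ of the pencil with
$f=u^2$. By (\ref{ci}) its central invariant is $-h^2/12$.

\subsection{Poisson cohomology of $P_\varphi$}

Cochains are now formal sums $\sum_d\e^{d-p+1}Q_d$ with $Q_d\in\F^p_d$, and
all statements are understood order by order in $\e$. Extending scalars, we
may take $\K=\mathbb C$.

\begin{pr}\label{log}
(a) If $h=0$, then $H^1_d(P_\varphi)=0$ for $d\ge2$.

(b) If $h=0$, then $H^2_d(P_\varphi)$ vanishes in weight $w\ne0$ for
$d\le2w+3$.

(c) If $h\ne0$, then $H^2(P_\varphi)$ vanishes in every odd weight.
\end{pr}

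The proof occupies the rest of this subsection.

\subsubsection*{Restriction to $u=0$}

The ideal $u\A$ is stable under $D$. We apply the identity
$D_{[P_\varphi,Q]}=\pm[D,D_Q]$ to $u$ and use (\ref{D}). For a vector field
$X=\int Y\th$, and for a bivector cocycle $Q$ with $Z=\delta Q/\delta\th$,
this gives
\begin{equation}\label{modu}
\frac{\delta[P_\varphi,X]}{\delta\th}=\pm(D-\eta)Y,\qquad (D-\eta)Z=0
\qquad\text{in }\A/u\A .
\end{equation}
Put $\bar A=\K[u_1,u_2,\dots]$ and
\[
\L=\K[u_0,u_1,\dots]\otimes\Lambda[\xi_0,\xi_1,\dots]\subset\A,\qquad
\bar\L=\bar A\otimes\Lambda[\xi_1,\xi_2,\dots]\subset\A/u\A .
\]
These are inclusions, because the leading term of $\xi_s$ is $u\th_s$ in $\A$
and $su_1\th_{s-1}$ in $\A/u\A$. Both subalgebras are stable under $D$.

The operator $\iota=\d/\d\xi_1$ satisfies $\iota(\d^j\eta)=\delta_{j0}$.
Therefore $[D,\iota]$ counts the degree of the coefficients in the variables
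$u_s$, and this degree is the weight. So
\begin{equation}\label{hom}
[D,\iota]=w\ \text{ on $\L$ in weight }w,\qquad
[D-\eta,\iota]=w\ \text{ on $\bar\L$ in weight }w+1 .
\end{equation}

\begin{lem}\label{logex}
Let $Q$ be a cocycle of weight $w\ne0$. Then $Q$ is exact in each of the
following cases: (a) $Q\in\int\L$; (b) $Q$ is a bivector and the image of
$Z=\delta Q/\delta\th$ in $\A/u\A$ lies in $\bar\L$.
\end{lem}

\begin{proof}
(a) Let $Q=\int q$ with $q\in\L$, and let $Dq=\d r$. Expand $r$ in
$\A[1/u]=\L[1/u]$. If $r$ had a pole at $u=0$ there, then $\d r$ would have a
pole of higher order. So $r\in\L$. The complex $\L$ is acyclic in weight $w$
by (\ref{hom}), and the first paragraph of the proof of Lemma \ref{van}
applies.

(b) By (\ref{modu}) and (\ref{hom}), $Z=(D-\eta)Y$ modulo $u$, where
$Y=\iota Z/w\in\bar A$. After subtracting a coboundary, we may therefore
assume that $Z\in u\A$. The operator of $Q$ is then divisible by $u$ on the
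left. Being skew-adjoint, it is also divisible by $u$ on the right. Thus
$Z=\sum_{s\ge0}n_s\xi_s$ with polynomial coefficients $n_s$.

The elements $\xi_1,\xi_2,\dots$ are independent modulo $u$, so $u$ divides
$n_s$ for $s\ge1$. Since $\th\xi_0=0$, we get
$2Q=\int\th Z=\int\sum_{s\ge1}(n_s/u)\,\xi_0\xi_s$, and (a) applies.
\end{proof}

We can now prove Proposition \ref{log}(a). Let $X=\int Y\th$ be a cocycle of
weight $w$ and degree $d\ge2$. If $w\ne0$, then (\ref{modu}) and (\ref{hom})
give $Y\in u\A$. So $X\in\int\L$, and $X$ is exact. If $w=0$, then $Y$ is a
multiple of $u_d$. This multiple is zero, because in $\bar\L$
\[
(D-\xi_1)u_d=\sum_{j=1}^{d-1}\binom dju_{d-j}\xi_{j+1}\ne0 .
\]

\subsubsection*{Loops with two zeros}

Let $Q$ be a bivector cocycle of weight $w$, and put $M=w+2$. Write
$Z=\sum q_n\th_n$ modulo $u$, with $q_n\in\bar A$. For a power series $\tau(z)$
put $Z[\tau]=\sum q_n\tau^{(n)}(0)$. We substitute for $u_s$ the derivatives at
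$z=0$ of
\[
u(z)=z(z-\sigma)\rho(z),\qquad \rho(z)=\sum_{s\ge0}\rho_sz^s .
\]
An expression is called regular if it has no pole at $\sigma=0$; division by
$\rho_0$ is allowed. The sign $\equiv$ denotes equality modulo regular terms.
Define the polar part
\[
R(\rho)\equiv Z\Big[\frac1{z-\sigma}\Big],\qquad\text{where}\quad
\frac1{z-\sigma}=-\sum_{n\ge0}\frac{z^n}{\sigma^{n+1}} .
\]
It is a homogeneous polynomial of degree $M$ in the $\rho_s$. If $\tau$ is
regular, then so is $(\tau(z)-\tau(\sigma))/(z-\sigma)$, and hence
\begin{equation}\label{ev}
Z\Big[\frac{\tau}{z-\sigma}\Big]\equiv\tau(\sigma)R .
\end{equation}
For $\rho=1$ the only nonzero jets are $u_1=-\sigma$ and $u_2=2$. So the
component $Q_d$ contributes a multiple of $\sigma^{2M-1-d}$, and
\begin{equation}\label{R1}
R(1)=\sum_{j\ge0}\kappa_j\,\e^{2M-1+j}\sigma^{-j-1},
\end{equation}
where the constant $\kappa_j$ comes from $Q_{2M+j}$.

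\begin{lem}\label{res}
(a) If $w\ne0$ and $R=0$, then $Q$ is exact.

(b) Let $\psi=\d/\varphi=h\e\d\coth(h\e\d)$, acting in the variable $z$, and
put
\[
n(U)=U(0)+U(\sigma)+\frac w\sigma\int_0^\sigma\psi U\,dz .
\]
Then $R(e^U)=e^{n(U)}R(1)$ for every series $U(z)$ with $U(0)=0$. In
particular, $R(1)=0$ implies $R=0$.
\end{lem}

\begin{proof}
(a) Write $u(z)=z\beta(z)$, so that $\bar A=\K[\beta_0,\beta_1,\dots]$. Over
$\bar A[1/\beta_0]$ we have
\[
Z=\sum_{j\ge0}m_j\frac{\xi_{j+1}}{(j+1)!},\qquad m_j=Z[z^j/\beta].
\]
After the substitution $\beta=(z-\sigma)\rho$, every $m_j$ is regular, by
(\ref{ev}) with $\tau=z^j/\rho$. Suppose that a coefficient of $m_j$ in $\e$
equals $a/\beta_0^k$, where $k\ge1$ and $a$ is not divisible by $\beta_0$. The
denominator becomes $(-\sigma\rho_0)^k$. The numerator becomes, at $\sigma=0$,
the nonzero polynomial $a(0,\rho_0,\rho_1,\dots)$. This is a pole, which is
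impossible. So $Z\in\bar\L$, and Lemma \ref{logex}(b) applies.

(b) For a series $\zeta(z)$, let $\delta_\zeta$ be the derivative along the
variation $\rho\mapsto\zeta\rho$, which induces $u\mapsto\zeta u$. Evaluate the
skew bilinear identity $(D-\eta)Z=0$ on a pair $\tau_1,\tau_2$, and put
$\zeta_i=\varphi(u\tau_i)$. By (\ref{D}),
\[
(\delta_{\zeta_1}Z)[\tau_2]-(\delta_{\zeta_2}Z)[\tau_1]
-Z[\zeta_1\tau_2-\zeta_2\tau_1]-\zeta_1(0)Z[\tau_2]+\zeta_2(0)Z[\tau_1]=0 .
\]
Take $\tau_1=1/(z-\sigma)$ and a regular $\tau_2$. Then
$\zeta_1=\varphi(z\rho)$ is regular, so all the terms containing $\zeta_1$ are
regular. Using (\ref{ev}) we obtain
\begin{equation}\label{flow}
\delta_\zeta R\equiv\big(\zeta(0)+\zeta(\sigma)\big)R
\end{equation}
for every $\zeta=\varphi V$ with $V$ regular and $V(0)=V(\sigma)=0$. Indeed,
such a $V$ is of the form $u\tau_2$.

Given $U$, put $\ell=\sigma^{-1}\int_0^\sigma\psi U\,dz$. The series
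$V=\int_0^z(\psi U-\ell)\,dz$ vanishes at $0$ and at $\sigma$, and
$\varphi V=U-\ell$. So (\ref{flow}) holds for $\zeta=U-\ell$. By homogeneity
$\delta_1R=MR$. Adding the two identities gives $\delta_UR\equiv n(U)R$. Hence
$\frac d{ds}R(e^{sU})=n(U)R(e^{sU})$, which proves the formula. The last
assertion follows by homogeneity in $\rho$.
\end{proof}

Proposition \ref{log}(b) is now immediate. If $d\le2w+3=2M-1$, then $R(1)=0$
by (\ref{R1}), and so $Q$ is exact.

\subsubsection*{A third zero}

We prove Proposition \ref{log}(c). Let $h\ne0$, and let $Q$ be a non-exact
cocycle of weight $w\ne0$. We show that $w$ is even. By Lemma \ref{res},
$R(1)\ne0$.

Take $\rho=1+tz$ and expand
\[
e^{n(\log(1+tz))}=\sum_{i\ge0}t^iF_i(\sigma,\e).
\]
Each $F_i$ is a homogeneous polynomial of degree $i$. But $R(1+tz)$ is a
polynomial in $t$ of degree at most $M$. Therefore $F_iR(1)\equiv0$ for $i>M$.
By (\ref{R1}), this says that $F_i(\sigma,1)$ belongs to
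\[
J=\Big\{\sum_la_l\sigma^l\ :\ \sum_la_l\kappa_{j+l}=0\ \text{ for all }j\ge0
\Big\}.
\]
The set $J$ is an ideal of $\mathbb C[\sigma]$. It is proper because
$R(1)\ne0$, so its elements have a common root.

We set $\e=1$ and give $\sigma$ the value of this root. Then
$\sum t^iF_i=\prod_{i=1}^M(1+r_it)$ for some $r_i\in\mathbb C$. Taking
logarithms, we find $n(z^j)=\sum_ir_i^j$ for $j\ge1$. This also holds for
$j=0$, since $n(1)=M$. Hence $n(e^{kz})=\sum_ie^{r_ik}$ as power series in $k$.
After rescaling $k$, $\sigma$ and the $r_i$ by $h$, this identity reads
\begin{equation}\label{exp}
1+e^{\sigma k}+w\,\frac{e^{\sigma k}-1}{\sigma}\,\coth k=\sum_{i=1}^Me^{r_ik},
\end{equation}
where the fraction means $k$ if $\sigma=0$.

The right side of (\ref{exp}) is entire, so the pole of $\coth k$ at $k=\pi i$
must cancel. This forces $\sigma=2j$ for a nonzero integer $j$. The left side
is then a Laurent polynomial in $e^{2k}$ with constant term $1+w/(2|j|)$. By
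the linear independence of exponentials, this number counts the indices $i$
with $r_i=0$. So it is an integer, and $w$ is even. Proposition \ref{log} is
proved.

\subsection{Bihamiltonian cohomology of the quadratic pencil}

\begin{pr}\label{quad}
For $f=u^2$ and polynomial coefficients, $BH^2_d=0$ for $d\ge4$. Moreover,
$BH^3_d$ vanishes in weight $w\ge0$ for $5\le d\le2w+8$.
\end{pr}

\begin{proof}
We use (\ref{BH}), which respects weights. Lemma \ref{van}(b) applies to
$N=\K[u,\l^{\pm1}]$ and $g=u^2-\l$, since $2u$ is invertible modulo $g$. So
every class in $H^p_d(\F[\l])$ with $d\ge p+2$ is killed by a power of $\l$.
The stated ranges are stable under $w\mapsto w+2$. It therefore suffices to
show that $\l$ acts injectively in these ranges.

Let $\Omega$ be a cocycle of weight $w$ with $\l\Omega=d_\l Y$. Then
$Y|_{\l=0}\in\F^{p-1}_{d-1}$ is a $d_2$-cocycle of weight $w+2$. By
Proposition \ref{log}(a) or (b), it equals $d_2V$ for some $V$. Hence
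$Y-d_\l V=\l\tilde Y$, and $\Omega=d_\l\tilde Y$.
\end{proof}

\section{The classification: proof}\label{s5}

By Lemma \ref{van}(a), we may assume that $P_1=P_1^{(0)}$. We then write
$P=P_2$ and $P^{(k)}=P_2^{(k)}\in\C^2_{k+1}$. The remaining equations are
\begin{equation}\label{MC}
d_2P^{(n)}=\Omega_n,\qquad
\Omega_n=-\tfrac12\sum_{i=1}^{n-1}[P^{(i)},P^{(n-i)}]\in\C^3_{n+2}.
\end{equation}
By the graded Jacobi identity, $\Omega_n$ is a cocycle if the equations of
lower order hold. A transformation $\exp(\e^n\mathrm{ad}\,X)$ with
$X\in\C^1_n$ preserves $P_1$ and the terms of order less than $n$, and changes
$P^{(n)}$ by $\pm d_2X$.

\subsection{First and second order}

Put $\Theta=\th\th_1\th_2$. The space $\A^3_3$ is $\O\Theta$, and
$\d\Theta=\th\th_1\th_3$. So neither $\int a\Theta$ nor $\int au_1\Theta$
vanishes for a nonzero $a\in\O$.

A bivector of degree $2$ has the form $\int au_1\th\th_1$. Its image under
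$d_1$ is $\int a\Theta$. Hence $P^{(1)}=0$.

A bivector of degree $3$ has the form
$Q=\int\big(s\th_1\th_2+r\th\th_1\big)$ with $r=\alpha u_2+\beta u_1^2$. We
have $d_1Q=\int(2\beta-\alpha')u_1\Theta$, so $Q\in\C$ means
$\beta=\alpha'/2$. In that case
\begin{align*}
\frac{\delta Q}{\delta\th}&=-2s\th_3-3(\d s)\th_2+(2r-\d^2s)\th_1+(\d r)\th,\\
\frac{\delta Q}{\delta u}&=(s'+\alpha)\th_1\th_2+\alpha\th\th_3
+\alpha'u_1\th\th_2+(\alpha'u_2+\tfrac12\alpha''u_1^2)\th\th_1 .
\end{align*}
Substituting in the Schouten bracket and integrating by parts, we get
\[
d_2Q=\int\big(\tfrac32f'\alpha+f''s\big)u_1\Theta .
\]
Since $f$ is Morse, the equation $d_2Q=0$ forces $s$ to vanish at the zeros of
$f'$, which are simple. So its solutions are $s=-\frac32bf'$ and
$\alpha=bf''$, with $b\in\O$ arbitrary. Thus $P^{(2)}=Q_b$, where
\begin{equation}\label{Qb}
Q_b=\int\Big(-\tfrac32bf'\th_1\th_2+
\big(bf''u_2+\tfrac12(bf'')'u_1^2\big)\th\th_1\Big),\qquad c=\frac b{f'} .
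\end{equation}
In particular, $c$ determines $P^{(2)}$. At this order $c$ may still have
simple poles at the critical points.

\subsection{Localization and uniqueness}

Let $\hat\O=\prod_a\K[[u-a]]$, where $a$ runs over the critical points of $f$.
Multiplication by $f'$ is bijective on the kernel and on the cokernel of the
Taylor map $\O\to\hat\O$. In the smooth case, the cokernel is zero by Borel's
lemma, and the kernel consists of the functions that are flat at every $a$. In
the holomorphic case, the claim follows from the snake lemma, since
$\O/f'\O\cong\hat\O/f'\hat\O$ by interpolation.

We apply Lemma \ref{van}(b), with $g=f-\l$, to the polynomials in $\l$ with
coefficients in this kernel and in this cokernel. Together with (\ref{BH}),
this gives
\begin{equation}\label{loc}
BH^p_d(\O)\cong\prod_aBH^p_d\big(\K[[u-a]]\big)\qquad\text{for }d\ge p+2 .
\end{equation}

To study one factor, we translate $u$ and replace $P_2$ by a constant multiple
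of $P_2-f(a)P_1$. This multiplies $c$ by a nonzero constant. We reach the {\bf
formal case}
\[
\O=\K[[u]],\qquad f=u^2+O(u^3).
\]
Here $d_1$ is homogeneous, and $d_2$ is the differential of the quadratic
pencil plus terms of positive weight. By removing the component of lowest
weight repeatedly, we deduce from Proposition \ref{quad} two facts about the
formal case.
\begin{enumerate}
\item[(F1)] $BH^2_d=0$ for $d\ge4$.
\item[(F2)] Let $w\ge0$ and $3\le n\le2w+6$. A cocycle in $\C^3_{n+2}$ with
weights $\ge w$ has a primitive in $\C^2_{n+1}$ with weights $\ge w$.
\end{enumerate}

By (\ref{loc}), statement (F1) also holds over the original ring $\O$. Two
deformations with the same $c$ agree through order $2$. If they agree through
order $n-1\ge2$, their difference at order $n$ is a cocycle of degree
$n+1\ge4$, and a Miura transformation removes it. This proves Theorem
\ref{main}(i). The same argument applies to deformations of finite order, and
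to the formal case.

All the remaining statements reduce to the formal case. For necessary
conditions, take Taylor series. For existence, suppose that $c\in\O$ is
realized through order $n\geq3$ at each critical point in the formal sense.
Suppose also that it is realized over $\O$ through order $n-1$. By uniqueness,
the Taylor series of the latter deformation at each $a$ is equivalent to the
truncation of the formal one, and so it extends to order $n$. Therefore the
class of $\Omega_n$ vanishes in every factor of (\ref{loc}). Hence it vanishes
over $\O$, and the deformation extends.

From now on we work in the formal case. We need a filtered version of
uniqueness.

\begin{lem}\label{comp}
Let $P$ and $\tilde P$ be deformations with central invariants
$c,\tilde c\in\K[[u]]$. Suppose that $\tilde P$ has weights $\ge0$ and that
$c-\tilde c=O(u^m)$, with $m\ge0$. After a Miura transformation of $P$ that
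preserves $P_1$, the difference $P-\tilde P$ has weights $\ge m$.
\end{lem}

\begin{proof}
Through order $2$ this follows from (\ref{Qb}). Suppose that it holds through
order $n-1\ge2$. By (\ref{MC}), $d_2(P^{(n)}-\tilde P^{(n)})$ has weights
$\ge m$. If the lowest component of $P^{(n)}-\tilde P^{(n)}$ has weight less
than $m$, it is therefore a cocycle of the quadratic pencil. It is exact by
Proposition \ref{quad}, and a Miura transformation removes it. Finitely many
such steps complete the induction.
\end{proof}

Taking $\tilde P=P_2^{(0)}$ and $m=0$, we see that every deformation with
$c\in\K[[u]]$ is equivalent to one with weights $\ge0$.

\subsection{Sixth order: no poles}

Let $P$ be a deformation of order $6$. Since $\Omega_3=0$, we may assume by
(F1) that $P^{(3)}=0$. Then
\begin{equation}\label{46}
d_2P^{(4)}+\tfrac12[Q_b,Q_b]=0,\qquad d_2P^{(6)}+[Q_b,P^{(4)}]=0 .
\end{equation}
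The bivector $Q_b$ has weights $\ge-1$. Its component of weight $-1$ is
$b(0)Q_*$, where
\[
Q_*=\int(-3u\th_1\th_2+2u_2\th\th_1),\qquad
\frac{\delta Q_*}{\delta u}=2\th\th_3-\th_1\th_2 .
\]
The component of weight $-2$ of $P^{(4)}$ is $\gamma\int\th\th_5$ for some
constant $\gamma$.

Suppose that $b(0)\ne0$. In weight $-3$, the second equation of (\ref{46})
reads $\gamma\,[Q_*,\int\th\th_5]=0$. Expanding $\d(\th\th_3\th_4)$ and
$\d(\th_1\th_2\th_4)$, we find
\[
\Big[Q_*,\int\th\th_5\Big]=2\int(2\th\th_3\th_5-\th_1\th_2\th_5)
=-2\int\th_1\th_3\th_4 .
\]
This trivector is not zero. Its value on $e^{ix},e^{2ix},e^{-3ix}$ is a
nonzero multiple of the determinant of the rows $(k,k^3,k^4)$ for $k=1,2,-3$,
which is $840$. Hence $\gamma=0$.

In weight $-2$, the first equation of (\ref{46}) now reads $[Q_*,Q_*]=0$. But
on the constant loop $u=1$ we have $\delta Q_*/\delta\th=6\th_3$, and so
\[
[Q_*,Q_*]=12\int\th_3(2\th\th_3-\th_1\th_2)=-12\int\th_1\th_2\th_3 .
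\]
This is nonzero by the same test, the determinant being $-120$. We conclude
that $b(0)=0$, that is, $c\in\K[[u]]$. This proves Theorem \ref{finite}(i).

\subsection{Existence under condition (A)}

If $c(0)=0$, then $P^{(2)}=Q_{cf'}$ has weights $\ge1$. Suppose that $P^{(k)}$
has weights $\ge k/2$ for all $k<n$, where $n\ge3$. Then $\Omega_n$ has weights
$\ge n/2$. By (F2), equation (\ref{MC}) has a solution $P^{(n)}$ with weights
$\ge n/2$. So the deformation exists to all orders.

\subsection{Existence under condition (B)}

Let $c=C(f)$ with $C\in\K[[\l]]$. We first construct a Poisson bivector that
depends on $\l$ as a power series. We then make it linear in $\l$ by a Birkhoff
factorization.

\subsubsection*{A family with the required invariant}

There exist series $v(u,\l)=u+(\text{weight}\ge2)$, $\kappa(\l)=1+O(\l)$ and
$\nu(\l)=\l+O(\l^2)$ such that
\begin{equation}\label{nf}
(f-\l)v_u^2=\kappa v^2-\nu .
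\end{equation}
This follows by induction on the weight. Adding $\l^lu^i$ to $v$ changes the
difference of the two sides, in lowest weight, by
$2\l^l\big((i-1)u^{i+1}-i\l u^{i-1}\big)$. These polynomials, together with the
monomials $\l^lu^2$ and $\l^l$ supplied by $\kappa$ and $\nu$, span
$\K[u,\l]$.

In the coordinate $v$, take the Poisson bivector
$\kappa P_\varphi-\nu P_\chi$ with $h^2=-12\kappa(\l)C(\l)$. Let $\Pi$ be its
expression in the coordinate $u$. Its coefficients lie in $\K[[u,\l]]$. By
(\ref{nf}), its leading term is $P_\l^{(0)}=P_2^{(0)}-\l P_1^{(0)}$.

Modulo $f-\l$ we have $\nu=\kappa v^2$ and $f'=2\kappa v/v_u$. So the
coefficient of $\e^2\d^3$ in $\Pi$ is
\begin{equation}\label{S}
-\frac{h^2(\kappa v^2+2\nu)}{3v_u^2}=-\frac{h^2f'^2}{4\kappa}=3f'^2C(f)
\qquad\text{modulo }f-\l .
\end{equation}

\subsubsection*{Linearization in $\l$}

Consider the algebra
\[
B=\K((\l))[[u]]=B_+\oplus B_-,\qquad B_+=\K[[u,\l]],\qquad
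B_-=\l^{-1}\K[\l^{-1}][[u]] .
\]
Both summands are subalgebras, stable under $\d/\d u$. The element $f-\l$ is
invertible in $B$. By Lemma \ref{van}(a), there is a Miura transformation $G$
with coefficients in $B$ such that $G\Pi=P^{(0)}_\l$.

Splitting the generating vector field at each successive order in $\e$, we
factor $G=G_-^{-1}G_+$. Here $G_\pm$ is generated by vector fields with
coefficients in $B_\pm$. Then
\[
G_+\Pi-P^{(0)}_\l=G_-P^{(0)}_\l-P^{(0)}_\l .
\]
The left side has coefficients in $B_+$. The right side has coefficients in
$\l B_-$, because $P^{(0)}_\l$ is linear in $\l$. Since
$B_+\cap\l B_-=\K[[u]]$, neither side depends on $\l$.

Thus $G_+\Pi=P-\l P_1^{(0)}$ is a deformation of (\ref{pencil}). By
(\ref{inv}) and (\ref{S}), its central invariant is $C(f)$.

\subsubsection*{Deformations of finite order}

Let $c=C(f)+O(u^m)$. Let $\tilde P$ be a deformation with central invariant
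$C(f)$ and weights $\ge0$. We construct $P$ so that $P-\tilde P$ has weights
$\ge m$, starting from $P^{(2)}=Q_{cf'}$. At order $n\ge3$, the cocycle
$\Omega_n(P)-\Omega_n(\tilde P)$ has weights $\ge m$. By (F2), it has a
primitive with weights $\ge m$ as long as $n\le2m+6$. We add this primitive to
$\tilde P^{(n)}$ to obtain $P^{(n)}$. Together with the case (A), this proves
Theorem \ref{finite}(ii).

\subsection{The obstruction}

It remains to prove that (A) or (B) is necessary. Suppose that a deformation
$P$ has $c(0)\ne0$ and $c\notin\K[[f]]$. A leading term of even order can
always be removed by subtracting a multiple of a power of $f$. Hence
\[
c=C(f)+\gamma u^m+O(u^{m+1}),\qquad m\text{ odd},\quad\gamma\ne0 .
\]
Let $\tilde P$ be a deformation with central invariant $C(f)$ and weights
$\ge0$. By Lemma \ref{comp}, we may assume that $P-\tilde P$ has weights
$\ge m$.

Let $P^{[0]}$ be the component of weight $0$ of $\tilde P$, and let $Q$ be the
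component of weight $m$ of $P-\tilde P$. Then $P^{[0]}$ is a deformation of the
quadratic pencil with central invariant $c(0)$. The weight $m$ part of the
Jacobi identity gives
\[
[P^{[0]}-\l P_1^{(0)},Q]=0 .
\]
Moreover $Q=\e^2Q_b+O(\e^3)$, where $Q_b$ is given by (\ref{Qb}) with $f=u^2$
and $b=2\gamma u^{m+1}$.

The proof of uniqueness can be carried out in weight $0$. So a Miura
transformation of weight $0$ takes $P^{[0]}-\l P_1^{(0)}$ to
\[
\Lambda=P_\varphi-\l P_\chi,\qquad h^2=-12c(0)\ne0 .
\]
It takes $Q$ to a $\Lambda$-cocycle of weight $m$ with the same leading term.

Every bivector $\Lambda$-cocycle of odd weight that is polynomial in $\l$ is
exact. Indeed, its value at $\l=0$ equals $[P_\varphi,X]$ for some $X$, by
Proposition \ref{log}(c). Subtracting $[\Lambda,X]$ and dividing by $\l$ gives
a cocycle whose weight is smaller by $2$. The process ends because bivectors
have weight at least $-2$.

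Therefore our cocycle equals $[\Lambda,\sum_{k\ge0}\e^kX_k]$, with
$X_k\in\F^1_k[\l]$. Put $g=u^2-\l$. At order $\e^0$, the vector field
$X_0=\int a(u,\l)\th$ satisfies $ag'=2ga'$. So $a^2/g$ does not depend on $u$.
Since $g$ is irreducible, this forces $a=0$.

At order $\e^2$ we then have $Q_b=d_gX_2$. By the infinitesimal form of
(\ref{inv}), the coefficient of $\d^3$ in $Q_b$ is divisible by $u^2-\l$. But
this coefficient is $3bf'=12\gamma u^{m+2}$. This contradiction completes the
proof of Theorem \ref{main}.

\section{Conclusions}

We have classified the deformations of a scalar pencil (\ref{pencil}) for every
Morse function $f$. The central invariant remains a complete invariant. At each
critical point, its admissible Taylor series form the union of two linear
subspaces, neither of which contains the other. No computation of bounded order
detects all the constraints. We have not determined the exact order at which
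the obstruction occurs; Theorem \ref{finite} gives a lower bound.

Degenerate critical points are not covered, and they bring a new difficulty.
For the bivector $Q=\int(uu_1\th_1\th_2-2u_1u_2\th\th_1)$ a direct calculation
gives
\[
d_gQ=\tfrac32\int(ug''-2g')u_1^2\,\th\th_1\th_2 .
\]
So $Q$ is a cocycle of degree $4$ for the pencil with $f=u^3$. It is not exact,
since coboundaries of that degree are at least cubic in $u_0,u_1,\dots$. Thus,
for $f=u^3$, the central invariant no longer classifies the deformations of
order $3$. Which of the additional classes extend to all orders is an open
question.

\begin{thebibliography}{99}

\bibitem{AL} A. Arsie, P. Lorenzoni, On bi-Hamiltonian deformations of exact
pencils of hydrodynamic type, arXiv:1101.0167.

\bibitem{B} A. Barakat, On the moduli space of deformations of bihamiltonian
hierarchies of hydrodynamic type, Adv. Math. 219 (2008).

\bibitem{BXY} A. Buryak, J. Xu, D. Yang, Bihamiltonian tests for integrable
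systems associated to rank-1 F-CohFTs, arXiv:2601.13203.

\bibitem{CKS} G. Carlet, R. Kramer, S. Shadrin, Central invariants revisited,
arXiv:1611.09134.

\bibitem{CPS1} G. Carlet, H. Posthuma, S. Shadrin, Deformations of semisimple
Poisson pencils of hydrodynamic type are unobstructed, arXiv:1501.04295.

\bibitem{CPS2} G. Carlet, H. Posthuma, S. Shadrin, The bi-Hamiltonian
cohomology of a scalar Poisson pencil, arXiv:1505.03894.

\bibitem{DMS} L. Degiovanni, F. Magri, V. Sciacca, On deformation of Poisson
manifolds of hydrodynamic type, Comm. Math. Phys. 253 (2005).

\bibitem{DLS} A. Della Vedova, P. Lorenzoni, A. Savoldi, Deformations of non
semisimple Poisson pencils of hydrodynamic type, arXiv:1506.02309.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, On Hamiltonian perturbations of
hyperbolic systems of conservation laws, arXiv:math/0410027.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable
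PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{Fr} E. Frenkel, Deformations of the KdV hierarchy and related soliton
equations, Int. Math. Res. Notices (1996).

\bibitem{FR} E. Frenkel, N. Reshetikhin, Quantum affine algebras and
deformations of the Virasoro and W-algebras, arXiv:q-alg/9505025.

\bibitem{G} E. Getzler, A Darboux theorem for Hamiltonian operators in the
formal calculus of variations, Duke Math. J. 111 (2002).

\bibitem{LZ1} S.-Q. Liu, Y. Zhang, Deformations of semisimple bihamiltonian
structures of hydrodynamic type, arXiv:math/0405146.

\bibitem{LZ2} S.-Q. Liu, Y. Zhang, Bihamiltonian cohomologies and integrable
hierarchies I: a special case, arXiv:1208.5847.

\bibitem{L} P. Lorenzoni, Deformations of bihamiltonian structures of
hydrodynamic type, arXiv:nlin/0108015.

\bibitem{MPS} M. Matviichuk, B. Pym, T. Schedler, A local Torelli theorem for
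log symplectic manifolds, arXiv:2010.08692.

\end{thebibliography}

\end{document}
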